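\documentclass[aps,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}

\begin{document}
\title{Tridiagonal Toeplitz Matrices and Bipartite Quantum Correlations in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entanglement and quantum discord of two $d$-level systems under a real tridiagonal Toeplitz Hamiltonian. For two qubits we find the exact ranges of entanglement sudden death: $1/3<\gamma\le5/11$ for the Werner state and $0<\gamma<\sqrt{91/531}$ for maximally entangled mixed states. In particular, the correlations of the Werner state are not constant, contrary to an earlier report. We then show that the Werner state, extended to dimension $d$ as a noisy spin singlet, becomes robust as $d$ grows. Sudden death occurs for $d=3$, but never for $d\ge8$. In every dimension and at every time, the logarithmic negativity falls by less than $2.5$ ebits and the discord by less than $6.5$ bits. For large $d$ both quantities are frozen up to times of order $d^3$. This scale is sharp, and we obtain the exact scaling function at which the freezing ends.
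\end{abstract}

\maketitle

\section{Introduction}

Protocols that consume entanglement depend on its survival while the system evolves. Entanglement can vanish at a finite time, which is known as entanglement sudden death (ESD) \cite{YE}, and quantum discord \cite{OZ} can remain after it has gone. For two qubits, ESD of Werner states under unitary dynamics has been found in the XY model \cite{NJ} and in driven spin pairs \cite{Ghiu}. In higher dimensions, isotropic states are known to undergo ESD under local dephasing \cite{AJ}, while special two-qutrit families keep their negativity under collective dephasing \cite{ZAM}.

Sambhaje, Sinha and Sharma \cite{SSS} posed this question for tridiagonal Toeplitz Hamiltonians, and theirs is the closest earlier work. They treated the $4\times4$ matrix with two initial states: the Werner state \cite{W} and the maximally entangled mixed states (MEMS) of Munro et al.\ \cite{M}. They noted that the main diagonal is irrelevant. For MEMS they found numerically that ESD is present at $\gamma=0.3$ and absent at $\gamma=0.6$ and $0.9$. For the Werner state they concluded that the correlations are constant, because the spectrum of the density matrix is constant. However, every unitary evolution preserves that spectrum, and we show that the conclusion fails. We know of no earlier result on this model beyond two qubits.

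Here we solve the two-qubit problem exactly and extend the Werner analysis to all dimensions. Although the Werner state is not frozen for qubits, it is asymptotically frozen for large $d$, and we determine for how long. We rely on two known formulas for noisy pure states, due to Vidal and Tarrach \cite{VT} and to Chitambar \cite{Ch}, which reduce the problem to the Schmidt coefficients of one evolving vector. The new work is to control these coefficients uniformly in time and dimension. For this we use Selberg's majorants, in the manner of the large sieve \cite{Mo}, together with complex interpolation \cite{GK}.

Section II introduces the Hamiltonian, Sec.~III the initial states and Sec.~IV the correlation measures. Section V gives a Fourier representation of the evolved state and bounds its Schmidt spectrum. Section VI contains the theorems on the dynamics, and Sec.~VII concludes. The scaling law is proved in the Appendix.

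\section{Toeplitz matrices and unitary time evolution}

We order the product basis of $\mathbb C^d\otimes\mathbb C^d$ lexicographically, so that $\ket{r,j}$, with $0\le r,j\le d-1$, is the site $x=dr+j+1$ of a chain of $d^2$ sites. The Hamiltonian is
\begin{equation}
H=aI+bK,\qquad K=\sum_{x=1}^{d^2-1}\big(\ket{x}\bra{x+1}+\ket{x+1}\bra{x}\big),
\end{equation}
with $a,b$ real and $b\ne0$. The model of Ref.~\cite{SSS} is the case $d=2$, with the entries written as $a^n$ and $b^n$. Put $L=d^2+1$. The eigenvalues and eigenvectors of $K$ are
\begin{equation}\label{eig}
2\cos\frac{\pi p}{L},\qquad \phi_p(x)=\sqrt{\frac2L}\,\sin\frac{\pi px}{L},\qquad p=1,\dots,d^2 .
\end{equation}
With $\hbar=1$, a density matrix evolves as
\begin{equation}
\rho(s)=U(s)\rho(0)U(s)^\dagger,\qquad U(s)=e^{-isK},\qquad s=bt .
\end{equation}
Thus $a$ drops out and $b$ only sets the unit of time. Our initial states are real, so reversing the sign of $s$ conjugates $\rho(s)$ and leaves its correlations unchanged. We therefore take $s\ge0$. We say that ESD occurs if $\rho(0)$ is entangled and $\rho(s)$ is separable for some $s>0$.

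\section{Initial quantum states}

\subsection{Werner state}

For $0\le\gamma\le1$ we consider the spin singlet mixed with white noise,
\begin{equation}
\rho^{W}=\gamma\ket{S_d}\bra{S_d}+\epsilon I,\qquad
\epsilon=\frac{1-\gamma}{d^2},\qquad
\ket{S_d}=\frac1{\sqrt d}\sum_{r=0}^{d-1}(-1)^r\ket{r,d-1-r}.
\end{equation}
For $d=2$ this is the Werner state of Ref.~\cite{SSS}, and we keep the name for all $d$. For $d>2$ it is locally equivalent to an isotropic state, and it differs from the $U\otimes U$-invariant family of Ref.~\cite{W}. It is entangled exactly when $\gamma>1/(d+1)$.

\subsection{Maximally entangled mixed states (MEMS)}

For two qubits put $e_1^\pm=(\ket{00}\pm\ket{11})/\sqrt2$ and $e_2^\pm=(\ket{01}\pm\ket{10})/\sqrt2$. The MEMS of concurrence $\gamma$ is \cite{M}
\begin{equation}
\rho^{M}=p\ket{e_1^+}\bra{e_1^+}+q\ket{e_1^-}\bra{e_1^-}+r\ket{01}\bra{01},
\end{equation}
where $(p,q,r)=(\frac13+\frac\gamma2,\frac13-\frac\gamma2,\frac13)$ for $\gamma\le\frac23$, and $(p,q,r)=(\gamma,0,1-\gamma)$ for $\gamma\ge\frac23$.

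\section{Measures of quantum correlations}

Logarithms are to base 2, and $\|\cdot\|_p$ denotes the Schatten norm. Let $\Psi=\Psi(s)$ be the $d\times d$ matrix with entries $\bra{r,j}U(s)\ket{S_d}$. Its squared singular values $\lambda_1\ge\dots\ge\lambda_d$ are the Schmidt weights of the evolved singlet. We use
\begin{equation}
\Pi=d\sum_i\lambda_i^2=d\|\Psi\|_4^4,\qquad
F=\Big(\sum_i\sqrt{\lambda_i}\Big)^2=\|\Psi\|_1^2,\qquad
V=\sum_i\Big|\lambda_i-\frac1d\Big| .
\end{equation}
At $s=0$ we have $\Pi=1$, $F=d$ and $V=0$.

\subsection{Concurrence and negativity}

Let $\rho=\sum_i\ket{v_i}\bra{v_i}$ be a two-qubit state, and let $\mu_1\ge\mu_2\ge\dots$ be the singular values of the matrix $\mathcal T_{ij}=v_i^T(\sigma_y\otimes\sigma_y)v_j$. The concurrence is $C=\max\{0,\mu_1-\mu_2-\mu_3-\mu_4\}$, and it is positive exactly for entangled states \cite{Wo}.

In general dimension we use the logarithmic negativity $E=\log\|\rho^\Gamma\|_1$, where $\Gamma$ is the partial transpose \cite{VW}. For $\rho^W(s)$, the eigenvalues of $\rho^\Gamma$ are $\epsilon+\gamma\lambda_i$ and $\epsilon\pm\gamma\sqrt{\lambda_i\lambda_j}$ with $i<j$. By Ref.~\cite{VT},
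\begin{equation}\label{sep}
\rho^W(s)\text{ is separable}\iff\gamma\sqrt{\lambda_1\lambda_2}\le\epsilon .
\end{equation}

\subsection{Quantum discord}

The discord $Q$ is the mutual information minus the largest classical correlation obtainable by measuring one side \cite{OZ}. It vanishes only on states $\sum_i\ket{i'}\bra{i'}\otimes\rho_i$ with $\{\ket{i'}\}$ an orthonormal basis of the measured side. For $\rho^W(s)$, Chitambar's formula \cite{Ch} reads
\begin{equation}\label{disc}
Q=\sum_i\eta(\gamma\lambda_i+\epsilon)-\eta(\gamma+\epsilon)-(d-1)\eta(\epsilon),\qquad\eta(x)=-x\log x .
\end{equation}
For fixed $\gamma>0$, the initial values are $Q(0)=\gamma\log d+O(1)$ and $E(0)=\log d+O(1)$. The losses can be bounded as follows.

\begin{lemma}\label{compare}
For the Werner state with $0<\gamma\le1$,
\begin{gather}
\tfrac12\gamma^2V^2\le Q(0)-Q(s)\le\gamma\log\Pi,\\
-\log\Big(1-\frac{V^2}4+\frac1{\gamma d}\Big)\le E(0)-E(s)\le\log\frac dF\le\log\Pi .
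\end{gather}
\end{lemma}

\begin{proof}
Let $m=\gamma+d\epsilon\le1$, let $u$ be the uniform distribution, and put $\lambda'=(\gamma/m)\lambda+(1-\gamma/m)u$. By Eq.~(\ref{disc}), $Q(0)-Q(s)$ is $m$ times the relative entropy $D(\lambda'\|u)$. Pinsker's inequality gives the lower bound. Convexity gives $mD(\lambda'\|u)\le\gamma D(\lambda\|u)$, and $D(\lambda\|u)\le\log\Pi$ by Jensen's inequality.

The eigenvalues of $\rho^\Gamma$ give $\gamma F+d\epsilon\le\|\rho^\Gamma\|_1\le\gamma F+1$. If $\rho^W$ is entangled, the left inequality is an equality at $s=0$, and so $E(0)-E(s)\le\log(d/F)$. If it is separable, this bound is trivial. H\"older's inequality gives $d/F\le\Pi$. Finally, $\|\rho^\Gamma(0)\|_1\ge\gamma d$, and the Cauchy--Schwarz inequality gives $V^2\le4(1-F/d)$. These yield the lower bound.
\end{proof}

\section{Density matrix and Schmidt spectrum}

\subsection{Fourier representation}

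The singlet has amplitude $(-1)^r/\sqrt d$ at the site $d+r(d-1)$. It obeys $\psi(L-x)=(-1)^{d-1}\psi(x)$. Extend it to $\mathbb Z$ by $\psi(0)=0$ and $\psi(x+L)=(-1)^d\psi(x)$. The extension is an odd function. Hopping on $\mathbb Z$ preserves both oddness and the twisted periodicity, so the evolved function vanishes at $0$ and $L$ and agrees with the evolution under $K$. In particular,
\begin{equation}\label{centro}
\Psi_{d-1-r,\,d-1-j}=(-1)^{d-1}\Psi_{rj}.
\end{equation}

Let $k$ run over the $L$ solutions of $e^{ikL}=(-1)^d$ modulo $2\pi$, and write $\av{\cdot}$ for the average over them. For an integer $\nu$, the average $\av{e^{ik\nu}}$ vanishes unless $L\mid\nu$, and then it has modulus one. Every plane wave is a product vector. With $u(\varphi)=(1,e^{i\varphi},\dots,e^{i(d-1)\varphi})^T$, Fourier inversion therefore gives
\begin{equation}\label{T}
\Psi=T(c):=\av{c_k\,u(dk)\,u(k)^T},\qquad
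c_k=-\frac{e^{-2is\cos k}}{\sqrt d}\,D(\theta),
\end{equation}
where
\begin{equation}
\theta=\theta_k=(d-1)k+\pi,\qquad D(\theta)=\sum_{r=1}^de^{-ir\theta},\qquad
|D(\theta)|\le\min\Big\{d,\frac1{|\sin(\theta/2)|}\Big\}.
\end{equation}
The moduli $|c_k|$ do not depend on time. This is the source of all our uniform bounds.

For any coefficients $c_k$, Parseval's identity gives $\|T(c)\|_2^2\le\av{|c|^2}$. For unit vectors $\va,\vb\in\mathbb C^d$ put $\cA_k=|\va^\dagger u(dk)|$ and $\cB_k=|\vb^\dagger u(k)|$. Then
\begin{equation}\label{basic}
|\va^\dagger T(c)\bar\vb|\le\av{|c|\,\cA\,\cB}.
\end{equation}

\subsection{Bounds on the Schmidt spectrum}

In this subsection $d\ge3$. Define
\[
X_m=\av{e^{im\theta}u(dk)u(dk)^\dagger},\qquad
Y_m=\av{e^{im\theta}u(k)u(k)^\dagger},\qquad
Z=\ket0\bra{d-1}+\ket{d-1}\bra0 .
\]
Then $\av{e^{im\theta}\cA^2}=\va^\dagger X_m\va$ and $\av{e^{im\theta}\cB^2}=\vb^\dagger Y_m\vb$. Also $X_{-m}=X_m^\dagger$ and $Y_{-m}=Y_m^\dagger$.

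\begin{lemma}\label{alias}
We have $X_0=Y_0=I$ and $\|Y_m\|_\infty\le1$ for all $m$. Moreover:
\begin{enumerate}
\item $X_m=0$ for $1\le m\le d-2$, and $X_d=(-1)^d\ket0\bra{d-1}$. The matrix $X_{d-1}$ has unimodular entries on its second subdiagonal and zeros elsewhere.
\item $Y_1=-\ket0\bra{d-1}$, and $Y_m=0$ for $2\le m\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the row index minus the column index, so that $|\nu|\le d-1$. The entries of $Y_m$ are $(-1)^m\av{e^{ik[(d-1)m+\nu]}}$. For $0\le m\le d$, the bracket is divisible by $L$ only for $(m,\nu)=(0,0)$ and $(1,1-d)$, where it is zero.

The entries of $X_m$ are $(-1)^m\av{e^{ik[(d-1)m+d\nu]}}$. Since $d^2\equiv-1\pmod L$, multiplying by $-d$ shows that this bracket is divisible by $L$ exactly when $(d+1)m+\nu$ is. For $0\le m\le d$ this happens only for $(m,\nu)=(0,0)$, $(d-1,2)$ and $(d,1-d)$. In the first and last cases the bracket is zero. The norm bound follows from $Y_0=I$ and the Cauchy--Schwarz inequality.
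\end{proof}

We need two classical facts.
\begin{itemize}
\item (Selberg; see Chap.~1 of Ref.~\cite{Mo}.) The indicator of an arc of length $\ell$ is majorized by a trigonometric polynomial of degree at most $N$ with mean $\ell/2\pi+1/(N+1)$.
\item (Three lines theorem; see Chap.~III of Ref.~\cite{GK}.) Let $T_z$ be a matrix function that is analytic and bounded on $0\le\operatorname{Re}z\le1$. If $\|T_z\|_2\le M_0$ on the left edge and $\|T_z\|_\infty\le M_1$ on the right edge, then $\|T_{1-2/p}\|_p\le M_0^{2/p}M_1^{1-2/p}$ for $p\ge2$.
\end{itemize}

\begin{lemma}\label{schatten}
Let $w\ge0$ be even, $2\pi$-periodic and nonincreasing on $[0,\pi]$, and put
\[
[w]=\frac1{2\pi}\int_{-\pi}^{\pi}w(\theta)\,d\theta+\frac{w(0)}{d-1}.
\]
Let $2\le p<\infty$ and $1/p+1/q=1$. If $|c_k|^q\le w(\theta_k)$ for all $k$, then
\begin{equation}
\|T(c)\|_p\le2^{1/2-1/p}\,[w]^{1/q}.
\end{equation}
\end{lemma}

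\begin{proof}
Let $\sigma$ be Selberg's majorant of degree at most $d-2$ for an arc. By Lemma~\ref{alias}, $\av{\sigma\cA^2}=\hat\sigma(0)$. Since $\sigma\ge0$, we also get $\av{\sigma\cB^2}\le\hat\sigma(0)+|\hat\sigma(1)|\le2\hat\sigma(0)$. The level sets of $w$ are arcs, and integrating over the levels gives
\[
\av{w\cA^2}\le[w],\qquad\av{w\cB^2}\le2[w].
\]
Choosing $\va=\ket0$ also gives $\av w\le[w]$.

Now put $c_k(z)=(c_k/|c_k|)\,|c_k|^{q(1+z)/2}$, with $c_k(z)=0$ if $c_k=0$. On $\operatorname{Re}z=0$, Parseval's identity gives $\|T(c(z))\|_2\le[w]^{1/2}$. On $\operatorname{Re}z=1$, Eq.~(\ref{basic}) and the Cauchy--Schwarz inequality give $\|T(c(z))\|_\infty\le\sqrt2\,[w]$. Since $c(1-2/p)=c$, the three lines theorem finishes the proof.
\end{proof}

\section{Quantum dynamics for Werner state and MEMS}

\subsection{Entanglement and quantum discord for two qubits}

Put $\omega=\sqrt5\,s/2$ and
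\begin{equation}
B=\tfrac45\sin^2\omega,\qquad
\Omega=1-\tfrac25\sin^2\omega+\tfrac{i}{\sqrt5}\sin2\omega,\qquad
R=|\Omega|=\sqrt{1-B^2}\in[\tfrac35,1].
\end{equation}
On the span of $e_1^\pm,e_2^\pm$, the matrix $K$ acts as $\pm\frac12+\sigma_x\mp\frac12\sigma_z$, and $\sigma_y\otimes\sigma_y$ acts as $\mp\sigma_z$. On these two subspaces $U=e^{\mp is/2}[\cos\omega-i\sin\omega\,(2\sigma_x\mp\sigma_z)/\sqrt5]$. Hence $U^T(\sigma_y\otimes\sigma_y)U$ has the two blocks
\begin{equation}\label{blocks}
M^+=-e^{-is}\begin{pmatrix}\Omega&B\\B&-\bar\Omega\end{pmatrix},\qquad
M^-=e^{is}\begin{pmatrix}\bar\Omega&-B\\-B&-\Omega\end{pmatrix}.
\end{equation}

\subsubsection{Case 1: Werner state}

\begin{theorem}\label{werner2}
For $d=2$, the concurrence of the Werner state is
\begin{equation}
C(s)=\max\Big\{0,\ \gamma\sqrt{1-\tfrac{16}{25}\sin^4\tfrac{\sqrt5\,s}{2}}-\frac{1-\gamma}2\Big\},
\end{equation}
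and its discord is given by Eq.~(\ref{disc}) with $\lambda_{1,2}=(1\pm B)/2$. ESD occurs if and only if $1/3<\gamma\le5/11$. The discord is nonconstant for every $\gamma>0$.
\end{theorem}

\begin{proof}
The singlet is $e_2^-$, so its evolved concurrence is $2\sqrt{\lambda_1\lambda_2}=|M^-_{22}|=R$. This determines $\lambda_{1,2}$. In the Schmidt basis, Wootters' formula for $\rho^W(s)$ gives $C=\max\{0,\gamma R-2\epsilon\}$. The minimum $R=3/5$ is reached at $s=\pi/\sqrt5$, which gives the threshold. The last claim follows from Lemma~\ref{compare} with $V=B$.
\end{proof}

\subsubsection{Case 2: MEMS}

Put $\xi=s+\arg\Omega$ and $y=R^2\sin^2\xi$.

\begin{theorem}\label{mems}
Let $\gamma>0$. For $\gamma\le2/3$, the state $\rho^M(s)$ is entangled if and only if
\begin{equation}\label{crit}
y^2-\big[4+9\gamma^2(2-R^2)\big]y+36\gamma^2R^2>0 .
\end{equation}
For $\gamma\ge2/3$,
\begin{equation}\label{rank2}
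C(s)^2=\gamma^2R^2+(1-\gamma)^2y+\gamma(1-\gamma)\Big(B^2-\sqrt{B^4+4y}\Big)\ge(2\gamma-1)^2R^2 .
\end{equation}
ESD occurs if and only if $\gamma<\gamma_c=\sqrt{91/531}\approx0.414$. The discord never vanishes.
\end{theorem}

\begin{proof}
Take for $v_1,v_2,v_3$ the evolved vectors $\sqrt p\,e_1^+$, $\sqrt q\,e_1^-$ and $\sqrt r\,(e_2^++e_2^-)/\sqrt2$. Multiply them by the phases $-e^{is-i\pi/4}$, $-e^{-is-i\pi/4}$ and $e^{i\pi/4}$. Equation~(\ref{blocks}) then gives
\[
\mathcal T=\begin{pmatrix}
ipRe^{i\xi}&0&\sqrt{pr/2}\,B\\
0&-iqRe^{-i\xi}&\sqrt{qr/2}\,B\\
\sqrt{pr/2}\,B&\sqrt{qr/2}\,B&rR\sin\xi
\end{pmatrix}.
\]
We sum the squared moduli of the entries, and then those of the $2\times2$ minors. For the minors we use $|R^2e^{2i\xi}-1|^2=B^4+4y$. The results are
\begin{align*}
I_1&=\sum_i\mu_i^2=(p^2+q^2)R^2+r(p+q)B^2+r^2y,\\
I_2&=\sum_{i<j}\mu_i^2\mu_j^2=\big[pqR^2+\tfrac12r(p+q)B^2\big]^2+r^2(p^2+q^2)y .
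\end{align*}

For $\gamma\ge2/3$ we have $q=0$, so $\mu_3=0$ and $C^2=I_1-2\sqrt{I_2}$. This is the equality in Eq.~(\ref{rank2}). The expression is nonincreasing in $y\in[0,R^2]$, because $\sqrt{B^4+4y}\le2$ and $\gamma>1-\gamma$. At $y=R^2$ it equals $(2\gamma-1)^2R^2$.

For $\gamma\le2/3$ we use
\[
I_1^2-4I_2=(\mu_1-\mu_2-\mu_3)(\mu_1+\mu_2+\mu_3)(\mu_1+\mu_2-\mu_3)(\mu_1-\mu_2+\mu_3),
\]
which is positive exactly when $C>0$. Substituting $p,q,r$ shows that $81(I_1^2-4I_2)$ is the left side of Eq.~(\ref{crit}). This is strictly decreasing in $y\in[0,R^2]$, and at $y=R^2$ it equals
\[
R^2\big[9\gamma^2(2+R^2)-4+R^2\big].
\]
The bracket increases with $R^2$, and at $R^2=9/25$ it equals $(531\gamma^2-91)/25$. So there is no ESD for $\gamma>\gamma_c$.

The value $R^2=9/25$ is taken exactly at the times $s=(2m+1)\pi/\sqrt5$, and at these times $\xi=s$. They are dense modulo $\pi$, but none equals $\pi/2$ modulo $\pi$. Thus $y$ comes arbitrarily close to $R^2$ along them and never equals it. Hence ESD occurs for $\gamma<\gamma_c$ and not for $\gamma=\gamma_c$.

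Finally, a state of zero discord has a basis of product eigenvectors. But $p$ is a simple eigenvalue of $\rho^M(s)$, and its eigenvector $Ue_1^+$ has concurrence $R>0$.
\end{proof}

These thresholds make the comparison in Ref.~\cite{SSS} precise. At equal initial concurrence, MEMS are more fragile: they undergo ESD below $0.414$, and Werner states only up to $2/11$. At equal $\gamma\in[\gamma_c,5/11]$, it is the Werner state that dies and the MEMS that survives.

\subsection{Sudden death in higher dimensions}

\begin{theorem}\label{esd}
For $d=3$, the Werner state undergoes ESD whenever $1/4<\gamma\le10/37$. For $d\ge8$, every entangled Werner state has $E(s)>0$ at all times, so ESD never occurs.
\end{theorem}

\subsubsection{Case 1: $d=3$}

\begin{proof}
Let $\ket\chi=\frac12(\ket0-\ket2)\otimes(\ket0-\ket2)$ and $\varphi=(1+\sqrt5)/2$. Only odd $p$ in Eq.~(\ref{eig}) contribute. For $p=1,3,5,7,9$,
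\[
\sqrt{15}\,\langle\phi_p|S_3\rangle=\varphi^{-1},\ \varphi,\ -3,\ \varphi,\ \varphi^{-1},\qquad
\sqrt5\,\langle\phi_p|\chi\rangle=-\tfrac12,\ \tfrac12,\ 2,\ \tfrac12,\ -\tfrac12 .
\]
With $\omega_p=2\cos(\pi p/10)$, this gives
\[
\bra\chi U(s)\ket{S_3}=-\frac{6+\varphi^{-1}\cos\omega_1s-\varphi\cos\omega_3s}{5\sqrt3}.
\]
The ratio $\omega_1/\omega_3=\varphi$ is irrational. By Kronecker's theorem, $\sup_s\lambda_1\ge(6+\sqrt5)^2/75>0.9$. At a time when $\lambda_1>0.9$ we have $\sqrt{\lambda_1\lambda_2}<0.3$. Equation~(\ref{sep}) then gives separability for $\gamma\le10/37$.
\end{proof}

\subsubsection{Case 2: $d\ge8$}

\begin{proof}
We first show that $\lambda_1\le7/8$. Suppose not. Then $\lambda_1$ is simple. Choose unit vectors with $\va^\dagger\Psi\bar\vb=\sqrt{\lambda_1}$. By Eq.~(\ref{centro}), each is even or odd under reversal of its coordinates, and the product of their parities is $(-1)^{d-1}$.

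Put $z=e^{i\theta}$ and $h=|1-z/2|^2$. Then
\[
h|D|^2=\Big|1+\tfrac12(z+\dots+z^{d-1})-\tfrac12z^d\Big|^2,\qquad
\frac1h=\frac43\sum_{m\in\mathbb Z}2^{-|m|}z^m .
\]
The first function has degree $d$. Its Fourier coefficients at $0$, $d-1$ and $d$ are $1+d/4$, $1/4$ and $-1/2$. Equation~(\ref{basic}), the Cauchy--Schwarz inequality and Lemma~\ref{alias} give
\begin{equation}
\lambda_1\le\frac1d\av{h|D|^2\cA^2}\av{h^{-1}\cB^2}
\le\frac4{3d}\Big(1+\frac{d+\nu_d}4-\frac{(-1)^d}2\va^\dagger Z\va\Big)\Big(1-\frac12\vb^\dagger Z\vb+2^{1-d}\Big).
\end{equation}
Here $\nu_d=\|X_{d-1}+X_{1-d}\|_\infty\le2$. For $d=8$ this matrix splits into two paths on four vertices, so $\nu_8=2\cos(\pi/5)<1.62$.

If $\vb$ is even, then $\vb^\dagger Z\vb\ge0$, and
\[
\lambda_1\le\frac{d+8}{3d}\,(1+2^{1-d})<0.7 .
\]
If $\vb$ is odd, then $\va$ has parity $(-1)^d$, so $(-1)^d\va^\dagger Z\va\ge0$, and
\[
\lambda_1\le\frac{d+4+\nu_d}{2d}\Big(1+\frac43\,2^{-d}\Big)<0.86 .
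\]
Both cases contradict $\lambda_1>7/8$.

Therefore $1/d\le\lambda_1\le1-1/d$, and
\[
\lambda_1\lambda_2\ge\frac{\lambda_1(1-\lambda_1)}{d-1}\ge\frac1{d^2}.
\]
For $\gamma>1/(d+1)$, the eigenvalue $\epsilon-\gamma\sqrt{\lambda_1\lambda_2}$ of $\rho^\Gamma$ is thus at most $\epsilon-\gamma/d<0$.
\end{proof}

\subsection{Loss of entanglement and quantum discord at all times}

\begin{theorem}\label{loss}
For all $d\ge2$ and all $s$, we have $F\ge2d/11$ and $\Pi<90$. Consequently, every Werner state satisfies
\begin{equation}
E(0)-E(s)\le\log\tfrac{11}2<2.5,\qquad0\le Q(0)-Q(s)\le6.5\,\gamma .
\end{equation}
\end{theorem}

\begin{proof}
Both claims are trivial for $d\le5$, since $F\ge1$ and $\Pi\le d$. Let $d\ge6$.

The function $|c|^2=\sum_{|m|<d}(1-|m|/d)e^{im\theta}$ is the Fej\'er kernel. Put $c'=|c|\,c$. By Eq.~(\ref{basic}) and Lemma~\ref{alias},
\[
\|T(c')\|_\infty^2\le\Big(1+\frac2d\Big)\Big(2-\frac1d\Big)\le\frac{22}9 .
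\]
Since $\gcd(d-1,L)\le2$ and $4d-4<L$, we have $\av{e^{im\theta}}=0$ for $0<|m|\le2d-2$. Hence $\av{|c|^4}=(2d^2+1)/(3d)$. The evolved function vanishes at $x=0$, so Parseval's identity and $|c|\le\sqrt d$ give
\[
\operatorname{tr}[T(c')^\dagger\Psi]=\av{|c|^3}\ge\av{|c|^4}/\sqrt d\ge\tfrac23\sqrt d .
\]
The left side is at most $\|T(c')\|_\infty\|\Psi\|_1$. Thus $F\ge2d/11$.

Next apply Lemma~\ref{schatten} with $p=4$ and $w=d^{-2/3}\min\{d,1/|\sin(\theta/2)|\}^{4/3}$. Substitute $x=\sin(\theta/2)$ and use $(1-x^2)^{-1/2}\le1+x^2(1-x^2)^{-1/2}$. This gives
\[
d^{2/3}[w]\le\frac2\pi\Big(4d^{1/3}-3+\frac\pi2\Big)+d^{1/3}+\frac{d^{1/3}}{d-1}\le\Big(1+\frac8\pi\Big)d^{1/3}.
\]
Hence $\Pi\le2d[w]^3\le2(1+8/\pi)^3<90$. Lemma~\ref{compare} gives the remaining claims.
\end{proof}

The same lemma with $p=6$ and $w=d^{-3/5}\min\{d,\pi/|\theta|\}^{6/5}$ on $[-\pi,\pi]$ gives $[w]=O(d^{-2/5})$. Therefore, uniformly in $s$,
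\begin{equation}\label{six}
\|\Psi\|_6=O(d^{-1/3}).
\end{equation}

\subsection{Freezing of entanglement and quantum discord for large $d$}

The group velocity on the chain is at most 2, so a wave needs a time of order $d^2$ to cross it. The correlations of the Werner state stay frozen for much longer. Define
\begin{align}
P(\tau)&=1+\frac8{\pi^2}\sum_{h=1}^\infty\frac1{h^2}\int_0^{2\pi}\cos^2\kappa\,\sin^2(4\pi^2\tau h^2\cos\kappa)\,\frac{d\kappa}{2\pi}\label{P}\\
&=\frac43-\frac4{\pi^2}\sum_{h=1}^\infty\frac{J_1'(8\pi^2\tau h^2)}{h^2},\nonumber
\end{align}
where $J_1$ is the Bessel function. The function $P$ is continuous, with $P(0)=1$, $P(\tau)>1$ for $\tau>0$, and $P(\tau)\to4/3$ as $\tau\to\infty$. Series with such quadratic phases are familiar from the Talbot effect \cite{BK}.

\begin{theorem}\label{scaling}
For every sequence of times $s_d=o(d^4)$,
\begin{equation}
\Pi(s_d)=P(s_d/d^3)+o(1)\qquad(d\to\infty).
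\end{equation}
\end{theorem}

The proof is in the Appendix.

\begin{corollary}
Fix $\gamma\in(0,1]$, and let $s_d=o(d^4)$. For the Werner state the following are equivalent:
\[
s_d=o(d^3),\qquad E(0)-E(s_d)\to0,\qquad Q(0)-Q(s_d)\to0 .
\]
\end{corollary}

\begin{proof}
If $s_d=o(d^3)$, then $\Pi\to1$, and both losses tend to zero by Lemma~\ref{compare}. Otherwise, Theorem~\ref{scaling} shows that $\Pi-1$ is bounded below by a positive constant along a subsequence. By the Cauchy--Schwarz inequality and Eq.~(\ref{six}),
\[
\Pi-1=d\sum_i\Big(\lambda_i-\frac1d\Big)^2\le d\,V^{1/2}\Big(\sum_i\Big|\lambda_i-\frac1d\Big|^3\Big)^{1/2}=O(V^{1/2}).
\]
So $V$ is bounded away from zero along that subsequence. By Lemma~\ref{compare}, neither loss tends to zero.
\end{proof}

\section{Conclusion}

For two qubits under a tridiagonal Toeplitz Hamiltonian, both the Werner state and MEMS undergo ESD, with exact thresholds $5/11$ and $\sqrt{91/531}$. The robustness attributed to the Werner state in Ref.~\cite{SSS} does hold in large dimension. ESD is absent for $d\ge8$. The entanglement and discord start at order $\log d$ and never fall by more than a constant. They are asymptotically frozen up to the time scale $d^3/|b|$, on which the rescaled reduced purity of the evolved singlet rises from $1$ towards $4/3$ according to Eq.~(\ref{P}).

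We have not decided whether ESD occurs for $4\le d\le7$. We also do not claim that the range of $\gamma$ for $d=3$, or the constants in Theorem~\ref{loss}, are optimal.

\appendix
\section{Proof of the scaling law}

Write $s=s_d$, $\tau=s/d^3$ and $n=d-1$. By Theorem~\ref{loss}, changing $\Psi$ by at most $\varepsilon d^{-1/4}$ in the norm $\|\cdot\|_4$, with $\varepsilon\le1$, changes $\Pi$ by $O(\varepsilon)$. Subscripts on $O$ show what the implied constant may depend on.

\emph{Step 1: clusters of momenta.} For $0\le l<n$ put
\[
\kappa_l=\frac{(2l+1)\pi}n,\qquad\delta_l=\frac12-\frac{\kappa_l}\pi\in\Big(-\frac32,\frac12\Big).
\]
Each momentum can be written uniquely as $k=\kappa_l+2\pi z/L$ with $-L/2n\le z<L/2n$, and then $\theta\equiv2\pi nz/L$ modulo $2\pi$. Since $L=n(d+1)+2$, the condition $e^{ikL}=(-1)^d$ says that $z=m+\delta_l$ with $m\in\mathbb Z$.

Fix an integer $S\ge3$ and keep only the momenta with $|m|\le S$. For large $d$, the others have $|\theta|\ge\pi S/d$. Apply Lemma~\ref{schatten} to them with $p=4$ and $w=d^{-2/3}\min\{d/S,\pi/|\theta|\}^{4/3}$. This gives $[w]=O((dS)^{-1/3})$, so discarding them costs $O((dS)^{-1/4})$ in $\|\cdot\|_4$.

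\emph{Step 2: approximation within a cluster.} For the momenta kept,
\[
2s\cos k=2s\cos\kappa_l-2\pi zv_l+O_S(s/d^4),\qquad v_l=\frac{2s\sin\kappa_l}L .
\]
Dropping the error term changes each $c_k$ by $O_S(s/d^4)|c_k|$. By Lemma~\ref{schatten}, this costs $o(d^{-1/4})$. We also delete the last row and the last column of $\Psi$ and of its approximations. This does not increase the previous errors, and it costs at most $2\|\Psi\|_\infty=o(d^{-1/4})$ by Eq.~(\ref{six}).

Let $g(z)=\int_0^1e^{-2\pi iz\xi}d\xi$. For $0\le r,j<n$, each of the following holds up to an error $O_S(1/d)$:
\[
\frac{D(\theta)}d\approx g(z),\qquad
e^{idkr}\approx(-1)^re^{i\kappa_lr}e^{2\pi izr/n},\qquad
e^{ikj}\approx e^{i\kappa_lj},\qquad
\frac{\sqrt d\,n^{3/2}}L\approx1 .
\]
These replacements change each entry of each of the $O_S(d)$ terms in Eq.~(\ref{T}) by $O_S(d^{-5/2})$. Their total cost is $O_S(d^{-1/2})$ in $\|\cdot\|_2$, and hence also in $\|\cdot\|_4$. We are left with the $n\times n$ matrix
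\begin{equation}
\Psi'_{rj}=\frac{(-1)^r}{n^{3/2}}\sum_l\zeta_l\,e^{i\kappa_lr}f_l(r/n)\,e^{i\kappa_lj},\qquad
f_l(\xi)=\sum_{|m|\le S}g(m+\delta_l)\,e^{2\pi imv_l}e^{2\pi i(m+\delta_l)\xi},
\end{equation}
where $|\zeta_l|=1$. So far we have shown that $\Pi=d\|\Psi'\|_4^4+O(S^{-1/4})+o(1)$.

\emph{Step 3: the Gram matrix.} The vectors $n^{-1/2}(e^{i\kappa_lj})_j$ are orthonormal. Hence
\[
\|\Psi'\|_4^4=\frac1{n^2}\sum_{l,l'}|G_{ll'}|^2,\qquad
G_{ll'}=\frac1n\sum_{r=0}^{n-1}e^{2\pi i(l'-l)r/n}\,\overline{f_l(r/n)}\,f_{l'}(r/n).
\]
The functions $f_l$ and their derivatives are $O_S(1)$, uniformly in $l$ and $s$. Summation by parts gives $G_{l,l+h}=O_S(1/|h|)$ for $0<|h|\le n/2$, with indices modulo $n$. Thus the terms with $|h|>H$ contribute $O_S(1/H)$ to $d\|\Psi'\|_4^4$.

Now fix $h$. The $|h|$ values of $l$ for which $l+h$ wraps around contribute $o(1)$. For the others, $\delta_{l+h}=\delta_l-2h/n$. Replace $\delta_{l+h}$ by $\delta_l$, and the sum over $r$ by an integral. This gives
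\[
|G_{l,l+h}|=|\Gamma_h^S(\delta_l,\,v_{l+h}-v_l)|+O_{S,h}(1/n),
\]
where $\Gamma^S_h$ is the part with $|m|\le S$ and $|m+h|\le S$ of the series
\[
\Gamma_h(\delta,y)=\sum_{m\in\mathbb Z}\overline{g(m+h+\delta)}\,g(m+\delta)\,e^{2\pi imy}.
\]
For $|\delta|\le3/2$ we have $g(m+\delta)=O(1/(1+|m|))$, and this sequence is in $\ell^{4/3}$. Young's inequality $\ell^{4/3}*\ell^{4/3}\subset\ell^2$ shows that $\sup_{\delta,y}|\Gamma_h|$ is square summable in $h$. It also shows that
\[
\sum_h\sup_{\delta,y}|\Gamma_h-\Gamma_h^S|^2\to0\qquad(S\to\infty).
\]
So we may replace $\Gamma_h^S$ by $\Gamma_h$, with an error that tends to zero as $S\to\infty$, uniformly in $d$ and $H$.

\emph{Step 4: evaluation.} Parseval's identity gives $\Gamma_0(\delta,0)=1$. For $h\ne0$ and $\delta\notin\mathbb Z$,
\[
\overline{g(m+h+\delta)}\,g(m+\delta)=\frac{\sin^2\pi\delta}{\pi^2h}\Big(\frac1{m+\delta}-\frac1{m+h+\delta}\Big).
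\]
For $0<y<1$ we have the Fourier series $\sum_me^{2\pi imy}/(m+\delta)=\pi e^{i\pi\delta(1-2y)}/\sin\pi\delta$. It follows that
\begin{equation}
|\Gamma_h(\delta,y)|^2=\frac{4\sin^2(\pi\delta)\,\sin^2(\pi hy)}{\pi^2h^2},
\end{equation}
and this extends to all $\delta$ and $y$ by continuity and periodicity. Here
\[
\sin^2\pi\delta_l=\cos^2\kappa_l,\qquad v_{l+h}-v_l=4\pi\tau h\cos\kappa_l+O_h(s/d^4).
\]
The average over $l$ is a Riemann sum with mesh $2\pi/n$, for a function of $\kappa$ whose derivative is $O_h(1+\tau)$. Since $\tau/d\to0$,
\[
\frac1n\sum_l|\Gamma_h(\delta_l,v_{l+h}-v_l)|^2
=\frac4{\pi^2h^2}\int_0^{2\pi}\cos^2\kappa\,\sin^2(4\pi^2\tau h^2\cos\kappa)\,\frac{d\kappa}{2\pi}+o(1).
\]
Sum over $|h|\le H$. The omitted tail of Eq.~(\ref{P}) is $O(1/H)$, uniformly in $\tau$. Letting $d\to\infty$, then $H\to\infty$, and then $S\to\infty$ gives $\Pi-P(\tau)\to0$.

The second form of $P$ follows from $\int_0^{2\pi}\cos^2\kappa\,\cos(x\cos\kappa)\,d\kappa/2\pi=J_1'(x)$. \qed

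\end{document}
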